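\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbf P^1}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Permutation and exceptionality in arbitrary genus]{Permutation Rational Functions with Galois Closure of Arbitrary Genus: A Linear Bound and the Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\F_q(X)$ be separable, with Galois closure of genus $g$. Fan proved for $g\le1$ that $f$ permutes $\PP(\F_q)$ if and only if it is exceptional. We prove this equivalence in every genus as soon as $q\ge110g$, with no hypothesis on the degree, characteristic, ramification or decomposability of $f$. For tame $f$, the condition $q\ge4g+39$ suffices. The usual Chebotarev argument needs $q$ at least quadratic in $g$. We also determine how far the equivalence extends without a condition on $q$: it holds for all $g\le3$ with exactly one exception up to M\"obius equivalence, namely $X^4+X^3+X^2$ over $\F_2$. No indecomposable rational function has Galois closure of genus two, and we list the possible monodromy groups in genus three. Finally, for a nonexceptional permutation, $q$ is at most the number of derangements in the Frobenius coset of the monodromy group.
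\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k=\F_q$ has characteristic $p$ and algebraic closure $\bar k$, and $f\in k(X)$ is separable of degree $n>1$. Take $t$ transcendental over $\bar k$, and let $\Omega$ be the set of the $n$ roots of $f(X)=t$. The \emph{Galois closure} of $f$ is the smooth projective curve $C$ with function field $\bar k(\Omega)$, and $g$ denotes its genus. We regard the geometric and arithmetic monodromy groups
\[
 G:=\Gal(\bar k(\Omega)/\bar k(t)),\qquad A:=\Gal(k(\Omega)/k(t))
\]
as permutation groups on $\Omega$. The elements of $A$ that raise constants to the $q$th power form the \emph{Frobenius coset} $\Sigma$ of $G$. Write $\nu(\tau)$ for the number of fixed points of $\tau\in A$ on $\Omega$, and let
\[
 D:=\{\tau\in\Sigma:\nu(\tau)=0\}
\]
be the set of \emph{derangements} in $\Sigma$.

Two rational functions are \emph{$k$-M\"obius equivalent} if they differ by composition on the two sides with elements of $\PGL_2(k)$. We call $f$ \emph{$k$-indecomposable} if it is not a composite of two functions in $k(X)$ of degree greater than one, which means that $A$ is primitive. It is \emph{tame} if its ramification indices are prime to $p$. It is a \emph{permutation} if it is bijective on $\PP(k)$, and \emph{exceptional} if it is bijective on $\PP(\F_{q^r})$ for infinitely many $r$.

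An exceptional function is always a permutation. Fan proved the converse when $g\le1$ \cite[Theorem~1.6]{Fan26a}, using his genus-zero results \cite{Fan26b}. Our first theorem covers all genera.

\begin{theorem}[Permutation--exceptionality equivalence in every genus]
\label{thm:linear}
If $q\ge110g$, then
\[
 f\text{ permutes }\PP(k)\Longleftrightarrow f\text{ is exceptional over }k.
\]
If $f$ is tame, the same holds whenever $q\ge4g+39$.
\end{theorem}

Some condition of polynomial size is needed. Example~\ref{ex:family} gives nonexceptional permutations with $g\le2q^{7/2}$ for infinitely many $q$. Our second theorem finds the range of genera in which no condition is needed.

\begin{theorem}[The exact genus threshold]
\label{thm:threshold}
Suppose that $g\le3$. Then $f$ is a nonexceptional permutation if and only if $q=2$ and $f$ is $k$-M\"obius equivalent to
\[
 f_0:=X^4+X^3+X^2,
\]
whose Galois closure has genus three.
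\end{theorem}

Thus the largest bound on $g$ under which the equivalence holds over all finite fields is $g\le2$. For the class of fields with $q>2$, and for the class of tame functions, it is $g\le3$, since $X^4+3X$ over $\F_7$ is a nonexceptional permutation with $g=4$. Both theorems apply over every finite extension of $k$, because $g$ does not change. The second rests on the following continuation of Fan's genus-one reconstruction \cite[Theorem~1.2]{Fan26a}.

\begin{theorem}[Indecomposable functions in genus two and three]
\label{thm:reconstruction}
Let $f$ be $k$-indecomposable with $g\in\{2,3\}$. Then $g=3$, the function $f$ is not exceptional, and one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $n=4$, $G=S_4$, and the quotient of $C$ by the normal four-group is rational;
\item[\textup{(ii)}] $n\in\{7,8,21,28\}$, $G\cong\PSL_2(7)$, and $C$ is the Klein quartic if $p\ne7$ and the curve $y^2=x^7-x$ if $p=7$;
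\item[\textup{(iii)}] $n\in\{28,36,63\}$, $G\cong\PSU_3(3)$, $p=3$, and $C$ is the Klein quartic.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:linear} comes from a rational function on $C$ whose divisor records $\nu-1$. That function yields two inequalities.

\begin{theorem}[Two inequalities for nonexceptional permutations]
\label{thm:two}
Let $f$ be a nonexceptional permutation, and let $M$ be the number of ramified points of $C\to C/G$. Then
\[
 q\le|D|<|G|\qquad\text{and}\qquad(q+1)^2\le4gq+2M.
\]
\end{theorem}

In degree four the first inequality gives $q\le9$, while the largest value that occurs is $q=8$ \cite[Theorem~1.4]{DZ22}. In degrees five and six it gives $q\le44$ and $q\le265$.

The description of exceptionality by the Frobenius coset goes back to Cohen \cite{Coh70}, and Guralnick--Wan \cite{GW97} used derangements in this coset to bound value sets. Guralnick--Tucker--Zieve proved that a permutation is exceptional once $\sqrt q>2(n-2)^2+1$ \cite[Theorem~2.5]{GTZ07}. In degrees five and six this leaves $q\le361$ and $q\le1089$. Their Chebotarev estimate \cite[\S3]{GTZ07} gives the same conclusion once $\sqrt q\ge2g+\sqrt{r|G|}$, where $r$ is the number of rational branch points. The term $2g$ comes from the Weil bound for a twist of $C$, so that criterion does not reach below $q=4g^2$. The two quartic polynomials above are known permutations, covered by the classification of Ding--Zieve \cite{DZ22}.

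The new point here is to use the rationality of the source of $f$ on the Jacobian of $C$. It makes the positive and negative parts of $\nu-1$ define the same endomorphism. These parts have disjoint supports, so after normalization the norm of the endomorphism is bounded independently of $g$. Weil's positivity theorem then gives an error term $2\sqrt{gq}$ in place of $2g\sqrt q$. The bound $q\le|D|$ uses a zero of order $q$, in the spirit of the Stepanov--Bombieri method \cite{Bom74}. Fan's theorem is used as a known result for $g\le1$.

Section~\ref{sec:lifts} sets up the counting formulas, and Section~\ref{sec:two} proves Theorem~\ref{thm:two} and the tame bound. Section~\ref{sec:wild} treats wild ramification, where $M$ can be much larger than $g^2$. Section~\ref{sec:low} deals with genus two and three. Section~\ref{sec:examples} verifies the examples, and Section~\ref{sec:end} records what remains open.

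\section{Frobenius lifts and their fixed points}
\label{sec:lifts}

This section collects standard facts relating fixed points on $\Omega$ to fixed points on $C$.

\subsection{Counting on cosets}

View $t$ and the roots $x\in\Omega$ as functions on $C$. Each $\tau\in\Sigma$ extends to an automorphism of $\bar k(C)$ that is the $q$th power map on $\bar k$. The $\bar k$-linear map $z\mapsto(\tau^{-1}z)^q$ defines a purely inseparable morphism $C\to C$ of degree $q$, which we also denote by $\tau$. For $P\in C(\bar k)$ and $h\in G$ we then have
\begin{equation}
\label{eq:action}
 t(\tau P)=t(P)^q,\qquad(\tau x)(\tau P)=x(P)^q,\qquad(hx)(hP)=x(P).
\end{equation}
Conjugation by $\tau$ carries the stabilizer $G_P$ to $G_{\tau P}$ and respects ramification filtrations. In particular, a branch point is $k$-rational if it is the only one with its type of inertia group.

The mean of $\nu$ on $\Sigma$ is $1$, and $f$ is exceptional exactly when $\nu=1$ on all of $\Sigma$, or equivalently when $D=\varnothing$ \cite[\S4]{GTZ07}. Hence $f$ is not exceptional if $G$ is $2$-transitive. We call $\tau\in\Sigma$ \emph{bad} if $\nu(\tau)\ne1$. Since the mean is $1$, there are at most $2|D|$ bad elements.

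\begin{lemma}[Fixed points in a coset]
\label{lem:coset}
Let $\tau\in\Sigma$ normalize $K\le G$, and let $K\langle\tau\rangle$ act on a finite set $O$.
\begin{enumerate}
\item[\textup{(a)}] The mean number of fixed points on $O$ of an element of $\tau K$ is the number of $\tau$-stable $K$-orbits.
\item[\textup{(b)}] If $K$ is a $p$-group, the number of fixed points is constant modulo $p$ on $\tau K$.
\item[\textup{(c)}] If $K$ induces a transitive abelian group on $O$, then for some divisor $m$ of $|O|$, a proportion $1/m$ of the elements of $\tau K$ have $m$ fixed points and the others have none.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Lemma~4.2]{GTZ07}. For (b), the group $K$ acts trivially on the composition factors of the $K\langle\tau\rangle$-module $\F_p[O]$, so the trace is constant on $\tau K$. For (c), identify $O$ with the abelian group induced by $K$. Then $\tau K$ induces, equally often, all affine maps with a given linear part $\lambda$. Take $m=|\ker(\lambda-1)|$.
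\end{proof}

Suppose that $y=t(P)$ lies in $\PP(k)$. Then $\Sigma_P:=\{\tau\in\Sigma:\tau P=P\}$ is a coset of $G_P$ and normalizes $G_P$. The map $x\mapsto x(P)$ identifies the $G_P$-orbits on $\Omega$ with $f^{-1}(y)$. By \eqref{eq:action}, the rational preimages correspond to the $\Sigma_P$-stable orbits. Therefore, if $f$ is a permutation,
\begin{equation}
\label{eq:local}
 \text{exactly one $G_P$-orbit on $\Omega$ is $\Sigma_P$-stable, and $\nu$ has mean $1$ on $\Sigma_P$.}
\end{equation}
In that case a bad element can fix only ramified points of $C$.

Let $N(\tau)$ be the number of fixed points of $\tau\in\Sigma$ on $C$. If $\phi$ is a function on $\Sigma$ invariant under $G$-conjugation, write $\phi[y]$ for its mean on $\Sigma_P$. The fibre of $t$ over $y$ has $|G|/|G_P|$ points, so counting pairs $(\tau,P)$ gives
\begin{equation}
\label{eq:mass}
 \frac1{|G|}\sum_{\tau\in\Sigma}\phi(\tau)N(\tau)=\sum_{y\in\PP(k)}\phi[y].
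\end{equation}
Similar identities appear in \cite[\S3]{GTZ07} and \cite[\S3]{Fan26a}.

\subsection{The trace form}

Let $G$ and $\Sigma$ act on the Jacobian of $C$ by push-forward. For $1\ne h\in G$, let $i(h)$ be the number of fixed points of $h$ on $C$, counted with multiplicity. The Lefschetz formula gives the following traces on the Tate module:
\[
 \Tr(1)=2g,\qquad\Tr(h)=2-i(h),\qquad\Tr(\tau)=q+1-N(\tau).
\]
By Weil's theorem \cite[\S21]{Mum70}, the form $\langle\alpha,\beta\rangle:=\Tr(\alpha\beta^\dagger)$ is positive definite on the real endomorphism algebra, where $\dagger$ is the Rosati involution. For distinct $\tau,\tau'\in\Sigma$ put
\[
 c(\tau,\tau'):=|\{P\in C(\bar k):\tau P=\tau'P\}|.
\]
If $\tau'=h\tau$, then $c(\tau,\tau')\le i(h)$. Since $\tau\tau^\dagger=q$, we obtain
\begin{equation}
\label{eq:gram}
 \langle\tau,1\rangle=q+1-N(\tau),\qquad
 \langle\tau,\tau\rangle=2gq,\qquad
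 \langle\tau,\tau'\rangle\le q\bigl(2-c(\tau,\tau')\bigr).
\end{equation}

\begin{lemma}[Rational quotients]
\label{lem:rational}
Let $A$ act on a set $O$ on which $G$ is transitive with point stabilizer $K$, and suppose that $C/K$ is rational. If $\phi$ counts fixed points on $O$, then $\sum_{y\in\PP(k)}\phi[y]=q+1$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:mass} is the mean of $N$ on the coset $\tau K$ fixing a point of $O$. This mean is $q+1$, because $\sum_{h\in K}h$ vanishes on the Jacobian.
\end{proof}

Riemann--Hurwitz gives $\sum_{1\ne h\in K}i(h)=2g-2+2|K|$ whenever $C/K$ is rational. Add these equations for the $n$ groups $K=G_x$ and subtract the one for $K=G$. The result is
\begin{equation}
\label{eq:fixid}
 (n-1)(2g-2)=\sum_{1\ne h\in G}i(h)\bigl(\nu(h)-1\bigr).
\end{equation}

\section{The auxiliary function and the two inequalities}
\label{sec:two}

In this section $f$ is a permutation. After a change of coordinate we may assume $f(\infty)=\infty$. Write $f=a/b$ in lowest terms, with $a$ monic of degree $n>\deg b$. Then $b$ has no root in $k$, and $\prod_{x\in\Omega}(X-x)=a(X)-tb(X)$. Since $f$ permutes $k$,
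\begin{equation}
\label{eq:norm}
 \prod_{x\in\Omega}(x^q-x)=\pm\prod_{u\in k}\bigl(a(u)-tb(u)\bigr)=\gamma\,(t^q-t)
 \qquad\text{for some }\gamma\in k^\times.
\end{equation}

\begin{lemma}[The auxiliary function]
\label{lem:psi}
Let $P\in C(\bar k)$ be unramified with $t(P)\notin\PP(k)$, and put
\[
 \Psi_P:=\frac{\prod_{x\in\Omega}\bigl(x(P)^q-x\bigr)}{t(P)^q-t}\in\bar k(C).
\]
Then $\operatorname{div}\Psi_P=\sum_{\tau\in\Sigma}(\nu(\tau)-1)[\tau P]$, and $\Psi_P-\gamma$ vanishes to order at least $q$ at $P$.
\end{lemma}

\begin{proof}
Let $Q$ be a pole of $t$. For $u\in\bar k$ with $f(u)\ne\infty$, the order of $u-x$ at $Q$ does not depend on $u$. So the numerator of $\Psi_P$ has the same order at $Q$ as $a(u)-tb(u)$, which is the order of $t$. Thus $\Psi_P$ is a unit at $Q$.

Elsewhere, the numerator and denominator can vanish only on the unramified fibre $t=t(P)^q$. This fibre consists of the distinct points $\tau P$, and all zeros of the individual factors on it are simple. The values $x(P)$ are distinct, so by \eqref{eq:action} the factor $x(P)^q-x$ vanishes at $\tau P$ exactly when $\tau x=x$. This gives the divisor.

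Let $\mathfrak m$ be the maximal ideal of the local ring at $P$. Every $z$ in that ring satisfies $z(P)^q\equiv z^q\pmod{\mathfrak m^q}$, and $t^q-t$ is a unit there. Hence \eqref{eq:norm} gives $\Psi_P\equiv\gamma\pmod{\mathfrak m^q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Since $D\ne\varnothing$, the function $\Psi_P$ is nonconstant of degree $|D|$. It takes the value $\gamma$ with multiplicity at least $q$, so $q\le|D|$. Also $D\ne\Sigma$, because $\nu$ has mean $1$.

For the second inequality, put
\[
 w_+:=\frac{\max(\nu-1,0)}{|D|},\qquad w_-:=\frac{\max(1-\nu,0)}{|D|}.
\]
These are probability measures on $\Sigma$ with disjoint supports, and $w_-$ is uniform on $D$. By Lemma~\ref{lem:psi}, the endomorphism $\sum(\nu(\tau)-1)\tau$ kills $[P]-[P']$ for all $P,P'$ outside a finite set. It is therefore zero, and we may put
\[
 T:=\sum_\tau w_+(\tau)\tau=\sum_\tau w_-(\tau)\tau.
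\]
For $P$ above $\PP(k)$, condition \eqref{eq:local} says that $w_+(\Sigma_P)=w_-(\Sigma_P)$. Call this number $\alpha_P$, and put $\alpha_P=0$ for all other $P$. It vanishes unless $P$ is ramified. Pair the first expression for $T$ with the second. No term $\langle\tau,\tau\rangle$ occurs, so \eqref{eq:gram} gives
\begin{equation}
\label{eq:key}
 \frac{\langle T,T\rangle}q+\sum_P\alpha_P^2\le2,
 \qquad
 q+1=\langle T,1\rangle+\sum_P\alpha_P.
\end{equation}
We have $|\langle T,1\rangle|\le\sqrt{\langle T,T\rangle/q}\,\sqrt{2gq}$, and at most $M$ of the $\alpha_P$ are nonzero. Cauchy--Schwarz now yields $(q+1)^2\le2(2gq+M)$.
\end{proof}

\begin{proof}[Proof of the tame case of Theorem~\ref{thm:linear}]
By Fan's theorem we may assume $g\ge2$. Let $e_1,\dots,e_r$ be the orders of the inertia groups, and put $\kappa:=(2g-2)/|G|=r-2-\sum1/e_j$. Then $\sum1/e_j\le41\kappa$. Indeed, $\kappa\ge1/42$ for $r=3$, while $\kappa\ge1/6$ for $r=4$ and $\kappa\ge r/10$ for $r\ge5$. Thus $M\le82(g-1)$. If $q\ge4g+39$, then $(q+1)^2-4gq>41q>2M$, so Theorem~\ref{thm:two} excludes a nonexceptional permutation.
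\end{proof}

\section{Wild ramification and the linear bound}
\label{sec:wild}

This section completes the proof of Theorem~\ref{thm:linear}. By Fan's theorem we may assume $g\ge2$.

\subsection{Groups beyond the Hurwitz bound}

An orbit of $L\le G$ on $C$ is \emph{short} if its stabilizers are nontrivial. A short orbit is \emph{wild} if $p$ divides their order, and \emph{tame} otherwise. Each stabilizer is the semidirect product of a normal $p$-group and a cyclic complement of order prime to $p$. The complement has order at most $4g+2$ \cite[Theorem~11.60]{HKT08}.

Suppose that $C/L$ is rational and that $Q_1,\dots,Q_r$ represent the short orbits. Put $e_j=|L_{Q_j}|$ and $W_j=\sum_{u\ge1}(|L_{Q_j,u}|-1)$, where the $L_{Q_j,u}$ are the lower ramification groups. Then Riemann--Hurwitz reads
\begin{equation}
\label{eq:RH}
 \frac{2g-2}{|L|}=r-2+\sum_{j=1}^r\frac{W_j-1}{e_j}.
\end{equation}

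\begin{lemma}[Short orbits of a large group]
\label{lem:large}
If $|L|>84(g-1)$, then $C/L$ is rational and the short orbits of $L$ are of one of the following types:
\begin{enumerate}
\item[\textup{(1)}] one wild orbit;
\item[\textup{(2)}] one wild and one tame orbit;
\item[\textup{(3)}] two wild orbits;
\item[\textup{(4)}] one wild orbit and two tame orbits with stabilizers of order $2$.
\end{enumerate}
In types \textup{(3)} and \textup{(4)} one has $|L|\le6(g-1)e$, where $e$ is the prime-to-$p$ part of the order of some wild stabilizer.
\end{lemma}

\begin{proof}
The list is Stichtenoth's \cite{Sti73}; see \cite[Theorem~11.56]{HKT08}. In types (3) and (4), the right side of \eqref{eq:RH} is the sum of the nonnegative terms $(W_j-1)/e_j$ over the wild orbits. So some $W_j$ is at least $2$. If $e_j=p^ae$ with $p\nmid e$, then $W_j\ge\max(2,p^a-1)$, whence $(W_j-1)/e_j\ge1/(3e)$.
\end{proof}

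\subsection{Proof of the general bound}

Suppose that $f$ is a nonexceptional permutation with $q\ge110g$. We show first that bad elements are rare, and then construct too many of them.

\smallskip
\noindent\emph{Step 1: the short orbits of $G$.}
Theorem~\ref{thm:two} gives $M>q(q-4g)/2\ge5830g^2$. Since $M\le2g-2+2|G|$, we have $|G|>2900g^2$. This excludes types (3) and (4). In type (1), equation \eqref{eq:RH} would make $M$ a divisor of $2g-2$. So $G$ has one wild orbit $O_1$ and one tame orbit $O_2$, and both branch points are rational.

Put $M_j=|O_j|=|G|/e_j$ and $W=W_1$. Fix $P\in O_1$, and write $I:=G_P=U\rtimes E$, where $U$ is the Sylow $p$-subgroup. By \eqref{eq:RH}, the integer $\delta:=e_2(W-1)-e_1$ is positive, and
\begin{equation}
\label{eq:sizes}
 M_1=\frac{(2g-2)e_2}{\delta},\qquad M_2=\frac{(2g-2)e_1}{\delta},\qquad M_2<M_1W.
\end{equation}
Since $e_2\le4g+2$, it follows that
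\begin{equation}
\label{eq:numbers}
 M_1<8g^2,\qquad M_2>5800g^2,\qquad e_1>2900g\delta.
\end{equation}
Put $a_j=\sum_{Q\in O_j}\alpha_Q$. From \eqref{eq:key} we get $|\langle T,1\rangle|\le2\sqrt{gq}$ and
\begin{equation}
\label{eq:rare}
 a_1\le\sqrt{2M_1}<4g,\qquad
 \frac{|G|}{|D|}\ge a_2>q-2\sqrt{gq}-4g>85g.
\end{equation}

\smallskip
\noindent\emph{Step 2: the short orbits of $I$.}
If $E=1$, then $\delta\ge2(e_1-2)-e_1$, contrary to \eqref{eq:numbers}. So $E\ne1$. By \eqref{eq:numbers}, Lemma~\ref{lem:large} applies to $I$. Thus $C/U\to C/I$ is a nontrivial tame cyclic cover of $\PP$, totally ramified at the image of $P$. Its local monodromies have product $1$. This excludes type (1), and also type (4), because a cyclic group has at most one involution. Hence the cover has exactly two branch points, both totally ramified. In other words, the short orbits of $I$ are $\{P\}$ and one further orbit $\Delta$, on which $U$ is transitive. Applying \eqref{eq:RH} to $I$ gives
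\begin{equation}
\label{eq:W}
 W\le2g-1+|U|,\qquad\text{with equality if $\Delta$ is tame.}
\end{equation}

Next, $|E|$ divides $W$. Indeed, $E$ acts on the quotient $I_j/I_{j+1}$ of ramification groups through the $j$th power of a faithful character \cite[Chap.~IV, \S2]{Ser79}. So $|E|$ divides $j(|I_j|-|I_{j+1}|)$ for $j\ge1$, and these numbers sum to $W$. Therefore $|E|$ divides $\delta+e_2$, and one of $e_2,\delta$ is at least $|E|/2$.

If $e_2\ge|E|/2$, then $W-1=(e_1+\delta)/e_2<2.01|U|$. If $\delta\ge|E|/2$, then $M_2<4g|U|$, so $|U|>g$ and we use \eqref{eq:W}. In both cases $W\le3|U|$. Together with $M_2<M_1W$ and $M_1|U|=|G|/|E|$, this gives
\begin{equation}
\label{eq:WU}
 W\le3|U|,\qquad|G|>1900g^2|E|.
\end{equation}

\smallskip
\noindent\emph{Step 3: $\Sigma_P$ contains a bad element.}
Let $Q\in O_2$. Since $a_2>0$, there is a derangement $\tau\in\Sigma_Q$. Its centralizer $L=C_G(\tau)$ has order at least $|G|/|D|>85g$. If $L_Q$ were trivial, all elements of $\Sigma_Q$ would be $G_Q$-conjugate to $\tau$, contrary to \eqref{eq:local}. So $L$ has a tame short orbit. By Lemma~\ref{lem:large} it has exactly one wild orbit, which lies in $O_1$ and is preserved by $\tau$.

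Hence $h\tau$ fixes a point of $O_1$ for some $h\in L$. The element $h\tau$ is bad: it commutes with $\tau$, so a unique fixed point of $h\tau$ on $\Omega$ would be fixed by $\tau$. A conjugate $\tau'$ of $h\tau$ lies in $\Sigma_P$.

\smallskip
\noindent\emph{Step 4: some $\rho\in\Sigma_P$ fixes no point outside $O_1$, and all of $\rho U$ is bad.}
Let $O\subseteq\Omega$ be the unique $\Sigma_P$-stable $I$-orbit. Apply Lemma~\ref{lem:coset}(c) to the action of $I$ on $O/U$. If $m>1$, at least half of $\Sigma_P$ consists of derangements. Then $a_1\ge|G|/(2|D|)$, contrary to \eqref{eq:rare}. So $m=1$. Thus $\tau'$ preserves exactly one $U$-orbit on $\Omega$, and $\nu$ has mean $1$ on $\tau'U$.

As $\tau'$ is bad, $\nu$ must vanish somewhere on $\tau'U$. By Lemma~\ref{lem:coset}(b), it is divisible by $p$ on all of $\tau'U$. Choose $\rho\in\tau'U$ with $\nu(\rho)>0$. For $Q\in O_2$, condition \eqref{eq:local} and Lemma~\ref{lem:coset}(c) show that the nonzero value of $\nu$ on $\Sigma_Q$ divides $e_2$, and so is prime to $p$. Hence $\rho$ fixes no point of $O_2$. Being bad, it fixes no unramified point either.

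\smallskip
\noindent\emph{Step 5: $\rho$ has fewer than $g/2$ conjugates under $G$.}
Let $s$ be the number of conjugates and $S$ their sum in the endomorphism algebra. Put $N=N(\rho)$ and $R=\sum c(\rho,\rho')$, summed over the conjugates $\rho'\ne\rho$. By \eqref{eq:gram},
\[
 0\le\langle S,S\rangle\le qs(2g+2s-R),\qquad\langle S,1\rangle=s(q+1-N).
\]
Each point of $O_1$ is fixed by exactly $sN/M_1$ conjugates. Therefore
\begin{equation}
\label{eq:class}
 N\Bigl(\frac{sN}{M_1}-1\Bigr)\le R\le2g+2s,\qquad
 (q+1-N)^2\le2gq\Bigl(2+\frac{2g}s\Bigr).
\end{equation}
Suppose $s\ge g/2$. The first chain gives $N^2\le16gN+48g^2$, so $N<19g$. The last inequality then gives $q<19g+\sqrt{12gq}$, which is false for $q\ge110g$. Hence $s<g/2$.

\smallskip
\noindent\emph{Step 6: $\rho$ fixes $O_1$ pointwise.}
Now put $L=C_G(\rho)$. By \eqref{eq:WU} and Step~5, $|L|>3800g|E|$. So $L$ is of type (1) or (2), and has exactly one wild orbit. Every $L$-orbit in $O_1$ is short, because $e_1>s$. If $L$ is transitive on $O_1$, the claim follows from $\rho P=P$.

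Otherwise $O_1$ contains a tame short $L$-orbit $O'$. For $Q\in O'$ we have $1<|L_Q|\le|E|$, so $|O'|>3800g$ and $|U|\le[G_Q:L_Q]\le s$. Thus $W\le3s<2g$, and $\Delta$ is wild by \eqref{eq:W}. Consequently both short orbits of $G_Q$ are wild. The group $G_Q\cap G_{\rho Q}$ contains $L_Q\ne1$, so it contains an element $h$ of order $p$, and $h\notin L$. The conjugate $\rho'=h\rho h^{-1}$ differs from $\rho$ and satisfies $\rho'Q=\rho Q$. This holds for every $Q\in O'$, so $R\ge|O'|>3800g$, contrary to \eqref{eq:class}.

\smallskip
\noindent\emph{Step 7: the contradiction.}
For $1\ne h\in U$, let $F(h)$ be the number of points of $O_1$ fixed by $h$. These lie in $\{P\}\cup\Delta$, and $U$ is transitive on $\Delta$. So $F$ has mean at most $2$ on $U\setminus\{1\}$, and $1/F$ has mean at least $1/2$. By Steps~4 and~6, the element $\rho h\in\Sigma_P$ is bad and fixes exactly $F(h)$ points of $O_1$.

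Count the bad elements that fix a point of $O_1$, dividing the weight of each one equally among its fixed points in $O_1$. Their number is at least
\[
 M_1\sum_{1\ne h\in U}\frac1{F(h)}\ge\frac{M_1(|U|-1)}2\ge\frac{|G|}{4|E|}\ge\frac{|G|}{20g}.
\]
By \eqref{eq:rare}, however, there are at most $2|D|<2|G|/(85g)$ bad elements. This contradiction proves Theorem~\ref{thm:linear}.\qed

\section{Galois closures of genus two and three}
\label{sec:low}

We first determine the monodromy of an indecomposable function, then test each case for the permutation property, and finally treat composites. Facts about $\PSL_2(7)$, $\PSU_3(3)$ and their automorphism groups are taken from \cite{ATLAS}.

\subsection{The monodromy groups}

\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
We prove the list here. Nonexceptionality then follows from Proposition~\ref{prop:three} and Example~\ref{ex:f0}. Let $V\le G$ be a minimal normal subgroup of the primitive group $A$. By \eqref{eq:fixid}, some nonidentity element of $G$ fixes at least two points of $\Omega$.

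\smallskip
\noindent\emph{The case of abelian $V$.}
Here $V$ is regular and elementary abelian of order $n=\ell^a$, and $A$ acts irreducibly on it. The preceding observation gives $a\ge2$. Let $g_0$ be the genus of $C/V$.

Suppose that $\ell$ is odd. Since $\ell\nmid2g-2$, Riemann--Hurwitz shows that $V$ fixes a point $P$. As $V$ is not cyclic, $\ell=p$, and the different at $P$ is at least $2(n-1)$. Any other short orbit would contribute at least $n$, forcing $2g\ge n\ge9$. So $P$ is the only ramified point, and similarly $g_0=0$. The ramification subgroups of $V$ at $P$ are then $A$-invariant, so each equals $V$ or $1$. It follows that $n-1$ divides $2g$, which is impossible.

Thus $\ell=2$. A nontrivial character $\psi$ of $V$ occurs in the Tate module with even multiplicity, namely twice the difference of the genera of $C/\ker\psi$ and $C/V$. The set $\mathcal X$ of those that occur is nonempty and $A$-stable, so it spans the character group. It is not a basis, since its product would then be a nontrivial invariant character. Hence $a<|\mathcal X|\le g-g_0\le3$, which gives $n=4$, $g=3$ and $g_0=0$. The group $G$ contains a transposition and is normal in $A=S_4$. This is case (i).

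\smallskip
\noindent\emph{The case of nonabelian $V$.}
Let $V_0$ be a simple factor of $V$. By Burnside's theorem it has an element $h$ of prime order $\ell\ge5$. One always has $i(h)\ne1$, so Riemann--Hurwitz for $\langle h\rangle$ forces $\ell=2g+1$, $i(h)=3$, and a rational quotient.

If $p=\ell$, Artin--Schreier theory gives $C:y^2=x^\ell-x$. The hyperelliptic involution $\iota$ is not in $G$, since it would generate an intransitive normal subgroup of $A$. So $G$ embeds in the stabilizer $\PGL_2(\ell)$ of the branch locus on the $x$-line, and its image contains $\PSL_2(\ell)$. Both lifts of $x\mapsto-x$ have square $\iota$, so this map is not in the image. Hence $\ell=7$ and $G\cong\PSL_2(7)$.

If $p\ne\ell$, then $C$ is a Kummer cover of degree $\ell$ with three branch points. Up to scaling and order, its exponents are $(1,1,-2)$, or $(1,2,4)$ with $\ell=7$. In the first case $C$ is $x^2-x=y^\ell$, and $V_0$ acts faithfully on the $y$-line, preserving the hyperelliptic branch locus. For $p=2$ this locus is one point, so $V_0$ would be solvable. For odd $p$ it is $\{\infty\}\cup\{4y^\ell=-1\}$. The stabilizer of $\infty$ fixes the mean $0$ of the finite points, so $|V_0|\le\ell(\ell+1)<60$. Both conclusions are impossible.

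So $C$ is the Klein quartic. Its automorphism group is $\PSL_2(7)$ for $p\ne3,7$. For $p=3$ it is isomorphic to the Fermat quartic, with automorphism group $\PSU_3(3)$; see \cite{Tuf93} and \cite[\S4]{Elk99}. The nonsolvable subgroups are $\PSL_2(7)$ and $\PSU_3(3)$.

In each case $G$ is simple. Its centralizer in $A$ is cyclic and normal, and hence trivial by primitivity. So $A=G$ or $A=G.2$, and the indices of the maximal subgroups give the stated degrees.
\end{proof}

\subsection{Permutations in genus three}

\begin{proposition}[The only indecomposable permutation]
\label{prop:three}
If $f$ is a permutation and satisfies \textup{(i)}, \textup{(ii)} or \textup{(iii)} of Theorem~\ref{thm:reconstruction} with $A$ primitive, then $q=2$ and $f$ is $k$-M\"obius equivalent to $f_0$.
\end{proposition}

\begin{proof}
\emph{Case \textup{(i)}.}
The group $G/V\cong S_3$ acts on $C/V\cong\PP$, and the fixed points of its subgroup of order $3$ form one orbit. So exactly one branch point has an inertia group $I$ of order divisible by $3$, and that point is rational. By \eqref{eq:local}, the orbits of $I$ on $\Omega$ cannot have lengths $1$ and $3$. Thus $I\supseteq A_4$, and the structure of inertia groups forces $I=A_4$ and $p=2$.

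Hence $f$ is equivalent to a quartic polynomial. Its cubic coefficient is nonzero, since an additive polynomial has abelian $G$. Moving the unique root of $f'$ to $0$ and rescaling, we obtain $f=X^4+X^3+bX^2$. Here $b\ne0$, because $f(0)\ne f(1)$. The branch points are $\infty$ and $0$, and the inertia group over $0$ is generated by a transposition.

Apply Lemma~\ref{lem:rational} to the three partitions of $\Omega$ into pairs. Over an unramified rational point, $\Sigma_P$ consists of a $3$-cycle and contributes $0$. The point $\infty$ contributes $1$, and the point $0$ contributes at most $2$. So $q+1\le3$ and $f=f_0$.

\smallskip
\noindent\emph{Preliminaries for \textup{(ii)} and \textup{(iii)}.}
Let $H\le G$ be isomorphic to $\PSL_2(7)$. It acts faithfully and symplectically on the Tate module, so its character there is $\chi_3+\bar\chi_3$. It follows that $i(h)=2$ for $h\in H$ of order $3$, and that the quotient of $C$ by a four-group in $H$ is rational. An element $\tau\in\Sigma$ inducing an outer automorphism of $H$ interchanges the two constituents, so
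\begin{equation}
\label{eq:outer}
 N(\tau)=q+1.
\end{equation}
The elements of $\PGL_2(7)\setminus\PSL_2(7)$ have the following numbers of fixed points in the primitive actions.
\[
\begin{array}{c|c|ccc}
\text{order}&\text{proportion}&\text{degree }8&\text{degree }21&\text{degree }28\\ \hline
2&1/6&2&3&4\\
6&1/3&2&0&1\\
8&1/2&0&1&0
\end{array}
\]
Exactly one branch point $y_7$ has inertia of order divisible by $7$. For $p=7$ it lies below the Weierstrass points. For $p\ne7$ the inertia group is $C_7$, whose normalizer of order $21$ permutes its three fixed points transitively. In that case $\Sigma_P$ induces on $C_7$ an automorphism whose order is the order of $q$ modulo $7$.

\smallskip
\noindent\emph{Case \textup{(ii)} with $A=\PGL_2(7)$.}
By \eqref{eq:RH} there are at most three branch points. Let $\beta\ge1/2$ be the proportion of bad elements. By \eqref{eq:mass} and \eqref{eq:outer}, $\beta(q+1)$ is at most the number of rational branch points over which $\Sigma_P$ contains a bad element. So $q\le5$. Over $y_7$ the elements of $\Sigma_P$ all have order $2$ or all have order $6$. Condition \eqref{eq:local} and the table force order $6$ and $n=28$. Then $q\ge3$, $\beta=2/3$, and $y_7$ does not contribute. This gives $8/3\le2$, a contradiction.

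\smallskip
\noindent\emph{Case \textup{(ii)} with $A=G$.}
Here $n\in\{7,8\}$. If $n=8$, the inertia group over $y_7$ has orbits of lengths $1$ and $7$, contrary to \eqref{eq:local}.

Let $n=7$ and $p\ne7$. A subgroup $C_3$ has one fixed point on $C$ if $p=3$. Otherwise it has two, which are interchanged by an involution inverting it. So exactly one branch point has an inertia group $I$ of order divisible by $3$, and $I$ is $C_3$, $S_3$ or $A_4$. In each case $I$ is intransitive on $\Omega$ and has the same orbits as its normalizer. This contradicts \eqref{eq:local}.

Let $n=7$ and $p=7$. Over $y_7$ we have $e=21$ and $W=12$. By \eqref{eq:RH} there is one other branch point, with inertia of order $2$. Above it, $\Sigma_P$ lies in a $2$-group, so $\nu\ge1$ on $\Sigma_P$, and then $\nu=1$ there by \eqref{eq:local}. Apply Lemma~\ref{lem:rational} to the $42$ ordered pairs of distinct points of $\Omega$, whose stabilizers are four-groups. Only $y_7$ contributes, and its inertia group has two orbits on these pairs. So $q+1\le2$, which is false.

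\smallskip
\noindent\emph{Case \textup{(iii)}.}
The Fermat quartic has $28$ points over $\F_9$, and the stabilizer $B$ of one of them has order $216$. By Lemma~\ref{lem:large}, there are two branch points, with inertia groups $B$ and $C_7$. For $n=28$ the orbits of $B$ on $\Omega$ have lengths $1$ and $27$. For $n=63$ the permutation characters show that $B$ has two orbits, necessarily of different lengths. Both contradict \eqref{eq:local}.

Let $n=36$. Then $G_x\cong\PSL_2(7)$ has orbits of lengths $1,7,7,21$. If $A=G$, then over $y_7$ the set $\Sigma_P$ lies in the normalizer of $C_7$, hence in some $G_x$. It therefore preserves at least three inertia orbits, contrary to \eqref{eq:local}.

If $A\ne G$, then $A_x\cong\PGL_2(7)$. By the table, the elements of order $2$ or $8$ in $\Sigma\cap A_x$ fix a point in the orbit of length $21$. So at most one third of the elements of $\Sigma$ have $\nu=1$, and all of these satisfy \eqref{eq:outer}. Applying \eqref{eq:mass} to their indicator function gives $q-1\le(q+1)/3$. This is impossible in characteristic $3$.
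\end{proof}

\subsection{Decomposable functions}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Example~\ref{ex:f0} shows that $f_0$ has the stated properties. Conversely, let $f$ be a nonexceptional permutation with $g\le3$, and write $f=f_s\circ\cdots\circ f_1$ with $k$-indecomposable factors of degree greater than one. All factors are separable permutations. They correspond to a chain $G_x=J_0<\cdots<J_s=G$. The Galois closure of $f_j$ is $C/K_j$, where $K_j$ is the core of $J_{j-1}$ in $J_j$, so it has genus at most $3$.

A composite of exceptional functions is exceptional \cite[\S1]{DZ22}, so some $f_j$ is not exceptional. By Fan's theorem, Theorem~\ref{thm:reconstruction} and Proposition~\ref{prop:three}, we have $q=2$, and every nonexceptional factor is equivalent to $f_0$. In particular $K_j=1$, $J_j=S_4$ and $J_{j-1}=S_3$.

If $j>1$, then $J_{j-2}$ is a nontrivial proper subgroup of $S_3$. So $f_{j-1}$ has degree $2$ or $3$ and full symmetric geometric monodromy group. It is then a nonexceptional factor of degree different from $4$, which is impossible.

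Suppose $j<s$, and put $J=J_{j+1}$, so that $|J|>24$. Proposition~\ref{prop:three} excludes $K_{j+1}=1$. Hence the normal four-group $V$ of $S_4$ is normal in $J$. By Example~\ref{ex:f0}, the cover $C\to C/V\cong\PP$ has exactly two ramified points. Both are fixed by $V$, with trivial second ramification group. The stabilizer $J_P$ of one of them has index at most $2$ in $J$. The group $J_P/V$ fixes two points of $C/V$, so it is cyclic of odd order. It acts on the first ramification quotient $V$ at $P$ through a faithful character, so its order is at most $3$. Thus $|J|\le24$, a contradiction. Therefore $s=1$.
\end{proof}

\section{Explicit examples: sharpness and polynomial growth}
\label{sec:examples}

The first two examples show that Theorem~\ref{thm:threshold} is sharp. The third limits possible improvements of Theorem~\ref{thm:linear}.

\begin{example}[Genus three over $\F_2$]
\label{ex:f0}
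The polynomial $f_0=X^2(X^2+X+1)$ fixes each point of $\PP(\F_2)$. Since $f_0'=X^2$, its different exponents are $2$ at $0$ and $4$ at $\infty$. Over $0$ the inertia group is generated by a transposition, and its second ramification group is trivial.

Let $I$ be an inertia group over $\infty$, and let $o_j$ be the number of orbits of $I_j$ on $\Omega$. The conductor formula gives
\[
 4=3+\sum_{j\ge1}\frac{4-o_j}{[I:I_j]}.
\]
The $2$-group $I_1$ is transitive, so $[I:I_1]=3$ and $I_2=1$. Hence $I=A_4$ and $G=S_4$, and $f_0$ is not exceptional. Finally $2g-2=24(-2+\frac22+\frac{14}{12})=4$.
\end{example}

\begin{example}[Genus four over $\F_7$]
\label{ex:seven}
Dickson's polynomial $X^4+3X$ sends $0,1,\dots,6$ to $0,4,1,6,2,3,5$. Its finite critical points $1,2,4$ are simple and have distinct images. So $G=S_4$, the polynomial is tame and not exceptional, and $2g-2=24(-2+\frac32+\frac34)=6$.
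\end{example}

\begin{example}[A family with $g\le2q^{7/2}$]
\label{ex:family}
Let $s\equiv2\pmod3$ be a prime power and $q=s^2$. Let $\omega\in k$ have order $3$, put $b=1-\omega$ and $n=s^2+s+1$, and take
\[
 f=X^n+bX.
\]
On $k$ this agrees with the Tucker--Zieve permutation $X^{s+2}+bX$; see \cite[\S2]{Zie13}. Indeed, for $u\in k$ and $z=u^{s+1}\in\F_s$, one has $f(u)=u(z+b)$ and $f(u)^{s+1}=(z+1)^3-1$. So $f(u)$ determines $z$, and then $u$.

The substitution $X=YZ$ turns $(f(X)-f(Y))/(X-Y)$ into $Y^{n-1}(Z^n-1)/(Z-1)+b$. This is absolutely irreducible by Eisenstein's criterion in the variable $1/Y$. So $G$ is $2$-transitive and $f$ is not exceptional.

The roots of $f(X)=t$ are the $(s-1)$th powers of the nonzero roots of the $\F_s$-linear polynomial $Y^{s^3}+bY^s-tY$. Hence $G\le\PGL_3(s)$ in its action on the projective plane, and $\nu(h)\le s+2$ for $h\ne1$. Now \eqref{eq:fixid} gives $s(2g-2)\le2g-2+2|G|$. Therefore
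\[
 g-1\le\frac{|\PGL_3(s)|}{s-1}=s^3(s^3-1)(s+1)<2s^7=2q^{7/2}.
\]
\end{example}

\section{Concluding remarks}
\label{sec:end}

Theorem~\ref{thm:threshold} settles the range of genera in which permutation and exceptionality agree without a condition on $q$. For larger genus we have not found the optimal condition. The constant $110$ is not optimized. The best exponent $\theta$ in a bound $q=O(g^\theta)$ for nonexceptional permutations is only shown to satisfy $2/7\le\theta\le1$.

It would be interesting to know whether $q\ge2g$ always suffices. By Example~\ref{ex:seven}, this could not be weakened to $q\ge2g-1$. It does suffice for $g\le3$, by Theorem~\ref{thm:threshold}. It also suffices for every $f$ with at least six branch points, since then $|G|\le2g-2$ by Riemann--Hurwitz and Theorem~\ref{thm:two} applies.

\end{document}
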